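\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=0mm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\hK}{\hat{\mathbb{K}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tower}{\mathcal{T}}
\newcommand{\filtration}{\mathcal{F}}
\newcommand{\rtree}{\mathcal{A}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\rk}{rk}

\title{Filtrations of Nearly Linear Size for Simplicial Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tower built from $n$ simplex inclusions and any number of vertex contractions can be replaced by a filtration with the same barcode. In fixed dimension, the streaming algorithm of Kerber and Schreiber does this with $O(n\log n)$ simplices. We reduce the size to $n\,\alpha(n)(\log\alpha(n))^{O(1)}$, where $\alpha$ is the inverse Ackermann function, with a streaming algorithm of the same worst-case running time. Both conversions preserve the homotopy type of the tower. We prove that every such conversion needs $\Omega(n\,\alpha(n))$ simplices, even for towers of graphs. The optimal size is therefore $\Theta(n\,\alpha(n))$ for graphs and $n\,\alpha(n)^{1+o(1)}$ in every fixed positive dimension. If only the barcode over one field has to be preserved, $O(\Delta n)$ simplices suffice in every dimension $\Delta$.
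\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
Most algorithms for persistent homology expect a \emph{filtration}, that is, a nested sequence of simplicial complexes. Approximation schemes for Vietoris--Rips and \v{C}ech complexes often produce a \emph{tower} instead, a sequence $\K_0\to\K_1\to\dots\to\K_m$ of complexes and simplicial maps. We study how many simplices a filtration needs in order to stand in for a given tower.

Suppose that the tower has dimension $\Delta$ and includes $n$ simplices in total, $n_0$ of them vertices. Kerber and Schreiber~\cite{ks} convert it into a filtration of size $O(\Delta n\log n_0)$. They show that their construction can attain the logarithmic factor, and they ask whether a different approach gives an asymptotically smaller filtration. Their proof gives more than equal barcodes. The two sequences are connected by homotopy equivalences that commute with the maps up to homotopy. We call such a filtration \emph{equivalent} to the tower.

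\paragraph{Results.}
Our first result (Theorem~\ref{thm:conversion}) is that, for fixed $\Delta$, every tower has an equivalent filtration of size
\[
 n\cdot\alpha(\omega)\cdot(\log\alpha(\omega))^{O(1)},
\]
where $\omega\le n$ is the size of the largest $\K_i$. For towers of graphs the bound is $O(n\,\alpha(\omega))$. The filtration is computed by a streaming algorithm with $O(n\log n_0)$ dictionary operations, in space nearly linear in $\omega$.

The construction of~\cite{ks} copies the star of one vertex at every contraction. We leave old simplices where they are. We only ensure that, for each simplex $\tau$ of the current complex, the part of the filtration lying over the cofaces of $\tau$ is contractible. To this end we attach it to a contractible complex that resembles a union-find structure. Doing so dimension by dimension threatens to cost a factor $\alpha$ each time. A second layer of shortcuts lets us pay this factor only once.

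Our second result (Theorem~\ref{thm:lower}) is that linear size is impossible. For some towers of graphs, every equivalent filtration has $\Omega(n\,\alpha(n))$ simplices, however it is computed. We also show that a factor $\Delta$ is necessary when the dimension is allowed to grow.

Finally, these lower bounds rely on more than the barcode. For every tower and every field, some filtration of size $O(\Delta n)$ has the same barcode (Theorem~\ref{thm:barcode}). This removes the logarithm from the size bound of~\cite{ks} in all dimensions, but that filtration is built from the barcode and so does not help to compute it.

\paragraph{Related work.}
Dey, Fan and Wang~\cite{dfw} introduced the coning operation on which~\cite{ks} is based. To our knowledge, the bound of~\cite{ks} has remained the best one for an efficient conversion, and also the best one for equivalent filtrations. Dey, Russold and Samaga~\cite{drs} avoid the conversion and compute the barcode of a tower in $O(n^3)$ time from presentations of its chain modules. A linear bound on the number of bars is implicit in their work. Dey and Russold~\cite{dr} extend the algebraic approach to towers indexed by posets. Bauer, Dey, Kerber, Russold and S\"ols~\cite{bdkrs} keep free resolutions of bifiltered chain complexes sparse by adding logarithmic shortcuts and higher relations among them. Our jumps play a similar role.

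Shortcuts of inverse Ackermann depth are classical for union-find~\cite{tarjan,lapoutre} and for range queries~\cite{yao,as}, and the pointers of Section~\ref{ssec:base} are a variant of them. The additional difficulty here is that all cycles created by shortcuts must be filled, consistently over all faces of a simplex. Our lower bound is inspired by the one for union-find~\cite{fs}, and its charging scheme is the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{pd}. Size lower bounds for filtrations are usually derived from ranks in homology, as in~\cite{mccabe}. Those ranks are at most $n$ for a tower, so we use cup products.

\paragraph{Outline.}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:conversion} contains the conversion, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:barcode} the result on barcodes.

\section{Background}\label{sec:background}

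\paragraph{Towers.}
Complexes are finite abstract simplicial complexes, and $|\K|$ is the number of simplices of $\K$. An \emph{elementary inclusion} adds one simplex. An \emph{elementary contraction} identifies two vertices, which need not be adjacent, and passes to the image complex. As in~\cite{dfw,ks}, a tower $\tower$ starts with $\K_0=\emptyset$, and each map $\phi_i:\K_i\to\K_{i+1}$ is of one of these two types. We write $n$ for the number of inclusions, $n_0\ge2$ for the number of vertex inclusions, and $\omega=\max_i|\K_i|$ for the \emph{width}. All $\K_i$ have dimension at most $\Delta$, where $\Delta\ge1$.

The \emph{size} of a filtration $\filtration:\hK_0\subseteq\dots\subseteq\hK_m$ is $|\hK_m|$. It is \emph{equivalent} to $\tower$ if there are homotopy equivalences $f_i:\hK_i\to\K_i$ such that $\phi_i f_i$ is homotopic to the restriction of $f_{i+1}$ to $\hK_i$. Then $\tower$ and $\filtration$ have the same barcode over every field. Applying the homotopy extension property to $f_1,f_2,\dots$ in turn, we can arrange that these two maps are equal.

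\paragraph{Homotopy equivalences.}
We use three standard facts. First, deleting a simplex with contractible link, together with its cofaces, preserves the homotopy type. The second is the \emph{gluing lemma}~\cite[7.5.7]{brown}. It concerns a map between two diagrams of CW complexes $X\hookleftarrow Y\to Z$ whose left arrows are inclusions of subcomplexes. If the map is a homotopy equivalence on all three spaces, it induces a homotopy equivalence of the pushouts.

For the third, recall that the simplices of the barycentric subdivision $\sd\K$ are the chains of simplices of $\K$. A simplicial map $\lambda:\M\to\sd\K$ thus gives each vertex of $\M$ a \emph{label} in $\K$, so that the labels on each simplex are totally ordered by inclusion. Quillen's fiber lemma~\cite[Prop.~1.6]{quillen}, applied to the map that sends a simplex to its smallest label, reads as follows.

\begin{lemma}\label{lem:fiber}
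For $\tau\in\K$, let $X_\tau$ be the subcomplex of $\M$ induced by the vertices whose label contains $\tau$. If every $X_\tau$ is contractible, then $\lambda$ is a homotopy equivalence.
\end{lemma}

\paragraph{Ackermann's function.}
Let $A_0(x)=x+1$ and $A_j(x)=A_{j-1}^{(x+1)}(x)$, where the superscript denotes iteration. For $x\ge1$ this is increasing in $j$ and $x$, and $A_2(x)=2^{x+1}(x+1)-1$. We set $\alpha(x)=\min\{j: A_j(1)\ge x\}$.

\section{From towers to small filtrations}\label{sec:conversion}

\begin{theorem}[Conversion Theorem]\label{thm:conversion}
For every fixed $\Delta$ there is a constant $c$, with $c=0$ for $\Delta=1$, such that the following holds. Let $\tower$ be a tower of dimension at most $\Delta$, and put $k=\alpha(\omega)+2$. Then $\tower$ has an equivalent filtration of size $O(n\,k\log^c k)$. A streaming algorithm computes it with $O(n\log n_0)$ elementary and dictionary operations in space $O(\omega\,k\log^c k)$.
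\end{theorem}

Throughout this section, implied constants may depend on $\Delta$. Sections~\ref{ssec:base} and~\ref{ssec:hulls} develop the auxiliary complex that we keep for each simplex of the tower. We define the filtration in Section~\ref{ssec:coning}, prove its equivalence in Section~\ref{ssec:equivalence}, bound its size in Section~\ref{ssec:size}, and describe the algorithm in Section~\ref{ssec:algorithm}.

\subsection{Shortcuts in a merge tree}\label{ssec:base}

\paragraph{The rank tree.}
In the following tree, each integer counts as its own ancestor and descendant.

\begin{lemma}\label{lem:ranktree}
There is a tree $\rtree$ on the non-negative integers, rooted at $0$, such that the descendants of each $r$ form an interval starting at $r$, and $r$ has at most $r+2$ children and depth at most $2\alpha(r)+1$.
\end{lemma}

\begin{proof}
We number the nodes in preorder while creating them. A node of type $0$ is a leaf. A node $r$ of type $j>0$ has $r+1$ children of type $j-1$. By induction, the first number after the subtree of a node $r$ of type $j$ is at least $A_j(r)$. Now take a path $s_0=0,s_1,\dots$, where $s_j$ has a first child of type $j$ and the second child $s_{j+1}$. Then $s_{j+1}\ge A_j(1)$, and all numbers up to $s_{j+1}$ have depth at most $2j+1$.
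\end{proof}

We write $\pi(r)$ for the parent of $r$ in $\rtree$.

\paragraph{Merge trees.}
A \emph{merge tree} starts as a single node of \emph{rank} $0$. Two merge trees whose roots have ranks $r\le R$ are merged as follows. If $r=R$, both roots become children of a new root of rank $R+1$. Otherwise the root of rank $r$ becomes a child of any node of rank $r+1$ in the other tree. Thus the rank $\rk x$ grows by one from child to parent, and a node of rank $r$ has at least $2^r$ leaves in its subtree. We say that $y$ is \emph{above} $x$ if $y\neq x$ lies on the path from $x$ to the root. Our merge trees will have $O(\omega)$ leaves, so all their ranks have depth $O(k)$ in $\rtree$.

A node $y$ above $x$ is \emph{linked to} $x$ if $\pi(\rk y)\le\rk x$. For instance, the parent of $x$ is linked to $x$. If $y$ is linked to $x$, it is also linked to all nodes between them. Moreover, $\pi(\rk y)$ is then an ancestor of $\rk x$. Hence at most $(r+1)(r+2)$ nodes are linked to a node of rank $r$. A \emph{clique} consists of a node and some of the nodes linked to it. Non-empty subsets of cliques are cliques.

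Let $R$ be the rank of the root. A node is \emph{current} if its rank is an ancestor of $R$ in $\rtree$. The \emph{level} of a node is the depth of its rank in $\rtree$. The \emph{route} of $x$ consists of the current nodes at or above $x$. It has $O(k)$ nodes, and their levels are consecutive. For a non-root node $x$, the \emph{pointer} $p(x)$ is the lowest current node above $x$.

\emph{The pointer $p(x)$ is the highest node linked to $x$.} Indeed, let $r=\rk p(x)$. Then $\pi(r)$ is an ancestor of $R$, so $\pi(r)\le\rk x$ by minimality. Each $r'\in(r,R]$ is a descendant of $r$, so $\pi(r')\ge r>\rk x$.

\paragraph{Jumps and exits.}
Let $y$ be above $x$, with $\rk y$ a descendant of $\rk x$. We call $(x,y)$ a \emph{dyadic pair} of \emph{length} $2^j$ if the levels of $x$ and $y$ are $i2^j$ and $(i+1)2^j$ for some $i$. If $j=0$, then $y$ is linked to $x$. If $j>0$, it is not, and we call the pair a \emph{jump}. A jump has a unique \emph{midpoint} $z$ such that its \emph{halves} $(x,z)$ and $(z,y)$ are dyadic pairs of length $2^{j-1}$.

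The \emph{exit} of a jump $(x,y)$ is the lowest node above $y$ that is linked to $x$, if there is one. Let $r$ be the child of $\rk x$ in $\rtree$ that is an ancestor of $\rk y$. The rank of the exit is the first integer after the descendants of $r$, so the exit exists if and only if $r$ is not an ancestor of $R$. This has the following consequences.
\begin{itemize}
\item If $x$ is not current, the exit exists. If $y$ is current, it does not.
\item If $(x,y)$ has the exit $e$, then $e$ is linked to $x$, $z$ and $y$. If the halves are jumps, then $(x,z)$ also has the exit $e$, and $(z,y)$ has an exit $e'$ at or below $e$.
\end{itemize}

\paragraph{The base.}
Fix a constant $D\ge5$. The \emph{core} of a merge tree is the complex of all cliques with at most $D$ nodes, and of those cliques with $D+1$ nodes that contain the parent of their lowest node. Merge trees with $N$ leaves in total have
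\begin{equation}\label{eq:core}
 \sum_{r\ge0}\frac{N}{2^r}\,(r+2)^{O(D)}=O(N)
\end{equation}
core simplices.

A \emph{base} is determined by a merge tree and a set of jumps that contains the halves of each of its members of length at least $4$. It consists of the core and, for each jump $(x,y)$ in the set, of the following simplices and their faces:
\begin{itemize}
\item the triangle $\{x,z,y\}$, where $z$ is the midpoint;
\item $\{x,z,y,e\}$, if the jump has the exit $e$;
\item $\{z,y,e',e\}$, if in addition $(z,y)$ is a jump, with exit $e'$ (possibly $e'=e$).
\end{itemize}
To merge two bases, we merge the trees, unite the sets of jumps, and add the simplices that the definition now requires. No simplex is ever removed.

Inspecting the faces above, we see that every simplex outside the core has the form
\begin{equation}\label{eq:noncore}
 \{x,y\}\cup b,\qquad b\subseteq\{z,e\}\ \text{ or }\ b\subseteq\{e,e^+\}.
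\end{equation}
Here $x$ is the lowest node, $(x,y)$ is a jump with midpoint $z$ and exit $e$, and $e^+$ is the exit of a jump of the base whose upper half is $(x,y)$. If $(x,y)$ has no exit, then $b\subseteq\{z\}$.

The \emph{upper link} of $x$ in a subcomplex of a base is the part of the link of $x$ spanned by nodes above $x$. Suppose that a subcomplex contains the root and that all its other nodes have contractible upper links. Then it is contractible, because we can delete these nodes in order of increasing rank.

\begin{lemma}\label{lem:base}
Every base is contractible.
\end{lemma}

\begin{proof}
Let $x$ be a non-root node. Delete from its upper link the ends $y$ of the jumps $(x,y)$, longest jump first. By~\eqref{eq:noncore}, the link of $y$ at the time of its deletion is the point $z$ if the jump has no exit, and a cone with apex $e$ otherwise. What remains is the upper link of $x$ in the core. This is a cone whose apex is the parent of $x$.
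\end{proof}

\subsection{Small contractible hulls}\label{ssec:hulls}

\begin{lemma}\label{lem:hull}
Let $Q$ be a non-empty subcomplex of a base whose simplices have at most $q$ nodes, where $4\le q<D$. After adding to the base some jumps along the routes of nodes of $Q$, there is a contractible subcomplex $H\supseteq Q$ of size $O(|Q|\log^2k)$. It contains the root, each of its nodes is at or above a node of $Q$, and its simplices have at most $q+1$ nodes.
\end{lemma}

\begin{proof}
For a current non-root node $x$, let $\ell(x)$ be the end of the longest dyadic pair that starts at $x$ and lies along its route. Start with $H=Q$ and take the following steps in order. Simplices are always added with their faces.
\begin{enumerate}
\item For every jump $(x,y)$ in $H$ that has no exit and whose end $y$ is not current, add its triangle. Repeat until nothing changes.
\item For every simplex~\eqref{eq:noncore} in $H$ whose jump $(x,y)$ has an exit $e$, add $\{x,y,e\}\cup b$. Repeat until nothing changes.
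\item For every core simplex $s$ now in $H$ whose lowest node $x$ is not the root, add $s\cup\{p(x)\}$.
\item For every current non-root node $x$ now in $H$, add all dyadic pairs from $x$ along its route, the triangles of those that are jumps, and the edge path $x,\ell(x),\ell(\ell(x)),\dots$ to the root.
\end{enumerate}
If step 4 needs a jump that the base lacks, we add it to the base, recursively with its missing halves. The simplices of step 3 are cliques with at most $q+1\le D$ nodes, so they belong to the core.

We first bound the size. In step 1, at most one half of a treated jump needs treatment in turn. If the midpoint $z$ is current, the lower half needs none. Otherwise the upper half has an exit or has length $1$. So step 1 multiplies the size by $O(\log k)$. In step 2, a simplex leads only to faces of $\{x,z,y,e\}$, $\{z,y,e',e\}$ and $\{x,y,e,e^+\}$. Hence steps 2 and 3 multiply the size by a constant, and they add no jumps. On the path in step 4, the lengths first increase and then decrease, each occurring at most twice. So step 4 adds $O(\log k)$ simplices per node.

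It remains to check the upper links of the non-root nodes. In each triangle $\{x,z,y\}$ of step 4, the level of $z$ is an odd multiple of the length of $(z,y)$, so $y=\ell(z)$. Thus a node $v$ that first appears in step 4 has the single point $\ell(v)$ as its upper link.

For any other node $x$, delete the ends of its jumps from its upper link as in Lemma~\ref{lem:base}. If $(x,y)$ has an exit $e$, the link of $y$ is a cone with apex $e$ by step 2. If not, it is the point $z$ by step 1 or step 4. We claim that the remaining core part is a cone with apex $p(x)$. It contains $p(x)$ by step 3 or step 4. Consider a simplex $s\cup\{p(v)\}$ of step 3, with lowest node $v$. Each of its nodes $v'$ other than $v$ and $p(v)$ lies between these two, so $p(v')=p(v)$. Therefore each face of this simplex with lowest node $x$, other than $\{x\}$, can be extended by $p(x)$ within the simplex. Apart from nodes, the only core simplices of step 4 are edges $\{v,p(v)\}$. This proves the claim.
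\end{proof}

We call $H$ the \emph{hull} of $Q$. A single hull may force about $k$ new jumps into the base. The next lemma shows that nearby nodes share this cost.

\begin{lemma}\label{lem:missing}
Let $Q$ be a subcomplex of a base with $\kappa$ connected components. Along the routes of its nodes, only $O(\kappa k+|Q|\log k)$ jumps are missing from the base.
\end{lemma}

\begin{proof}
One route carries $O(k)$ jumps. We traverse a spanning tree of each component. It then suffices to show, for an edge $\{x,y\}$ with $y$ above $x$, that the missing jumps on the two routes differ in $O(\log k)$ elements.

The route of $x$ consists of an initial segment $Z$ below $y$, followed by the route of $y$. At most one dyadic pair of each length starts in $Z$ and ends outside $Z$. We show that no jump within $Z$ is missing. If $y$ is linked to $x$, then $Z\subseteq\{x\}$. Otherwise $(x,y)$ is a jump of the base. The ranks in $Z$ are ancestors of $R$ and are smaller than $\rk y\le R$, so they are ancestors of $\rk y$. Hence every jump within $Z$ arises from $(x,y)$ by repeated halving, and it belongs to the base.
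\end{proof}

\subsection{Lazy coning}\label{ssec:coning}

\paragraph{The state.}
Let $\K$ be the present complex of the tower. We maintain a growing complex $\hK$ with a labeling $\lambda:\hK\to\sd\K$. As in~\cite{ks}, each vertex of $\hK$ is \emph{active} or \emph{inactive}, and new vertices are active. Let $\M$ be the subcomplex induced by the active vertices, and define $X_\tau\subseteq\M$ as in Lemma~\ref{lem:fiber}.

If $\dim\tau=\Delta$, then $X_\tau$ will be a tree. Every other $\tau\in\K$ \emph{owns} some vertices with label $\tau$, namely the nodes of a base $B_\tau$ and a set of \emph{apexes}. A simplex of $X_\tau$ is \emph{foreign} (for $\tau$) if $\tau$ owns none of its vertices. Each foreign simplex $s$ receives an apex $a_s$ and a \emph{carrier} $h(s)$. The carrier is a contractible subcomplex of $B_\tau$ that contains the carriers of the faces of $s$. Both $a_s$ and $h(s)$ depend on $\tau$.

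\paragraph{Repairing.}
To \emph{repair} the state, we treat the simplices $\tau$ with $\dim\tau<\Delta$ by decreasing dimension. For each $\tau$, we treat the foreign simplices $s$ without an apex by increasing dimension. If $s$ is a vertex, $h(s)$ is the root of $B_\tau$. Otherwise $h(s)$ is the hull of the union of the carriers of the facets of $s$. We create $a_s$ and add all \emph{apex simplices}
\begin{equation}\label{eq:apex}
 \{a_{s_0},\dots,a_{s_j}\}\cup b,\qquad s_0\subsetneq\dots\subsetneq s_j=s,\qquad b\subseteq s_0\ \text{ or }\ b\in h(s_0),
\end{equation}
where $b$ may be empty. The simplices added for $\tau$, including those added to $B_\tau$, are foreign for the proper faces of $\tau$, which are treated later.

Suppose that the foreign simplices for $\tau$ have at most $d\ge2$ vertices. We then use $D=d+3$ for $B_\tau$. By Lemma~\ref{lem:hull} and induction, the simplices of $h(s)$ have at most $\dim s+4$ nodes, and
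\begin{equation}\label{eq:carrier}
 |h(s)|=O(\log^{2d}k).
\end{equation}
All simplices added for $\tau$ have at most $2d+4$ vertices, and the seed simplices defined below have at most $\Delta+2$. So $d$ and $D$ can be chosen as constants that depend only on $\Delta$ and $\dim\tau$.

\paragraph{Processing a map.}
Let $\phi:\K\to\K'$ be the next map of the tower. We define subcomplexes $\LL\subseteq\K$ and $\LL'\subseteq\K'$. If $\phi$ includes $\sigma$, then $\LL$ consists of the proper faces of $\sigma$, and $\LL'=\LL\cup\{\sigma\}$. If $\phi$ is a contraction, then $\LL$ consists of the simplices that share their image with another simplex, together with their faces, and $\LL'=\phi(\LL)$. In both cases $\LL=\phi^{-1}(\LL')$, and $\phi$ is a dimension-preserving bijection from $\K\setminus\LL$ to $\K'\setminus\LL'$. Call a simplex \emph{degenerate} if $\phi$ lowers its dimension. We process $\phi$ in two \emph{rounds}.

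\emph{First round.} Add a new copy of $\sd\LL$, with a vertex $[\sigma]$ of label $\sigma$ for each $\sigma\in\LL$. If $\dim\sigma=\Delta$, join $[\sigma]$ by an edge to one old vertex of $X_\sigma$. Then repair.

\emph{Second round.}
\begin{enumerate}[label=(\alph*)]
\item Make all vertices with a degenerate label inactive, and apply $\phi$ to all labels in $\hK$. Add a new vertex $[\tau]'$ of label $\tau$ for each $\tau\in\LL'$. Add the \emph{cylinder}, which consists of all simplices
\[
 \{[\tau_0]',\dots,[\tau_i]',[\sigma_0],\dots,[\sigma_j]\},\qquad
 \tau_0\subsetneq\dots\subsetneq\tau_i\subseteq\phi(\sigma_0),\quad\sigma_0\subsetneq\dots\subsetneq\sigma_j,
\]
where one of the two lists may be empty.
\item Each $\tau\in\K'$ has at most two non-degenerate preimages. If $\dim\tau<\Delta$, it inherits their bases, apexes and carriers. If it inherits two bases, merge them. If it inherits none, create a base with one node. Then repair.
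\end{enumerate}
The simplices of the copy of $\sd\LL$, the joining edges and the simplices of the cylinder are called \emph{seed simplices}. Their vertices are not owned by any simplex. All additions keep the labels on each simplex totally ordered.

\paragraph{Resets.}
A \emph{reset} processes the identity of $\K$ with $\LL=\LL'=\K$, except that (a) makes all vertices other than the new $[\tau]'$ inactive, and (b) gives every $\tau$ with $\dim\tau<\Delta$ a new one-node base. Nothing is inherited. Resets divide the tower into \emph{phases}. We end a phase with a reset as soon as the sum of $|\LL|+|\LL'|$ over its maps exceeds the size of the complex with which it began.

Let $\hK_{i+1}$ be the complex $\hK$ after processing $\phi_i$ and the reset that may follow it. With $\hK_0=\emptyset$, this defines our filtration $\filtration$.

\subsection{Topological equivalence}\label{ssec:equivalence}

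\begin{lemma}\label{lem:contractible}
After each round, every $X_\tau$ is contractible. It remains so if any set of vertices with labels strictly containing $\tau$ is deleted.
\end{lemma}

\begin{proof}
Let $\dim\tau=\Delta$. A first round at most attaches a leaf to $X_\tau$. A second round at most joins a new vertex to up to two disjoint trees, by one edge each. So $X_\tau$ is a tree, and all its labels equal $\tau$.

Let $\dim\tau<\Delta$. With or without the deletion, $X_\tau$ consists of foreign simplices, of $B_\tau$, and of those apex simplices whose vertices are all present. A foreign simplex that is present has exactly one apex for $\tau$. Indeed, it could inherit two only from two different preimages of $\tau$. Its labels would then contain both contracted vertices, and it would have become inactive.

Delete the foreign simplices by decreasing dimension. When $s$ is deleted, its link consists of the sets $\{a_{s_0},\dots,a_{s_j}\}$ from~\eqref{eq:apex} with $s\subseteq s_0$. This is a cone with apex $a_s$. Next delete all apexes $a_s$, including those of simplices that are no longer present, by increasing dimension of $s$. When $a_s$ is deleted, its link is the join of $h(s)$ with a possibly empty complex of apexes, so it is contractible. We are left with $B_\tau$, which is contractible by Lemma~\ref{lem:base}.
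\end{proof}

\begin{proposition}\label{prop:equivalent}
$\filtration$ is equivalent to $\tower$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:fiber} and~\ref{lem:contractible}, the restriction of $\lambda$ to $\M$ is a homotopy equivalence after each round. We first show that this also holds after step (a).

For a reset, $\M$ is then a copy of $\sd\K$. Otherwise, fix $\tau\in\K'$. The old part of $X_\tau$ is the union of the complexes $X_\sigma$ over the non-degenerate preimages $\sigma$ of $\tau$, with the vertices of degenerate label deleted. These pieces are contractible by Lemma~\ref{lem:contractible}. Two pieces share no vertex and are not joined by an old edge, since a label containing both preimages is degenerate. If $\tau\notin\LL'$, there is exactly one piece and nothing else. If $\tau\in\LL'$, the part of the cylinder in $X_\tau$ is a cone with apex $[\tau]'$, and it meets the piece of $\sigma$ in a cone with apex $[\sigma]$. In both cases $X_\tau$ is contractible, and Lemma~\ref{lem:fiber} applies.

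We now show by induction that $\lambda$ is a homotopy equivalence on all of $\hK$. The first round and step (b) each enlarge $\M$ to a complex $\M^+$ and replace $\hK$ by $\hK\cup\M^+$, where $\hK\cap\M^+=\M$. Since $\lambda$ is a homotopy equivalence on both $\M$ and $\M^+$, so is the inclusion $\M\subseteq\M^+$. By the gluing lemma, so is $\hK\subseteq\hK\cup\M^+$.

Step (a) replaces $\hK$ by the pushout of $\hK\hookleftarrow\sd\LL\to C$, where $C$ is the cylinder. The labels map this diagram to $\sd\K\hookleftarrow\sd\LL\to\sd\LL'$. The pushout of the latter is $\sd\K'$, because $\phi$ matches the chains not contained in $\LL$ with those not contained in $\LL'$. The cylinder is the order complex of a poset. On this poset, $[\sigma]\mapsto[\phi(\sigma)]'$ defines an order-preserving retraction that moves elements only downwards. Hence $C\to\sd\LL'$ is a homotopy equivalence, and the gluing lemma completes the induction.

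By construction, the maps $\lambda:\hK_i\to\sd\K_i$ commute with the inclusions and the maps $\sd\phi_i$. Finally, $\sd\phi_i$ is linearly homotopic to $\phi_i$ on geometric realizations.
\end{proof}

\subsection{Size analysis}\label{ssec:size}

Let $N$ be the sum of $|\LL|+|\LL'|$ over all maps and resets.

\begin{lemma}\label{lem:N}
We have $N=O(n)$. The contribution of one phase and its adjacent resets is $O(\omega)$.
\end{lemma}

\begin{proof}
An inclusion contributes $O(1)$. In a contraction, at most $2(|\K|-|\K'|)$ simplices share their image with another one. So it contributes $O(|\K|-|\K'|)$, and these differences sum to at most $n$. Suppose that the maps of a completed phase contribute $S$. The phase began with fewer than $S$ simplices and included at most $S$, so the reset contributes at most $4S$. Finally, one map or reset contributes at most $2\omega$, so the maps of a phase contribute at most $3\omega$.
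\end{proof}

In particular, merge trees have $O(\omega)$ leaves, as we assumed. In total there are $O(N)$ seed simplices and, by~\eqref{eq:core}, $O(N)$ core simplices. The remaining task is to count jumps. In view of Lemma~\ref{lem:missing}, we show that the old simplices touched in a round lie in few connected pieces.

\begin{proposition}\label{prop:size}
$|\hK_m|=O(Nk\log^ck)$ for a constant $c$, and $c=0$ if $\Delta=1$.
\end{proposition}

\begin{proof}
Consider a round, and take $X_\tau$ at its end. Call a simplex \emph{old} if it existed before the round, and \emph{new} otherwise. The complex $X_\tau$ can have new simplices only if $\tau\in\LL$ in a first round, or $\tau\in\LL'$ in a second round. We call these $\tau$ \emph{involved}. By a \emph{total in dimension $j$} we mean a sum over all rounds and all involved $\tau$ of dimension $j$. Such a sum has at most $N$ terms.

For each involved $\tau$ we construct a subcomplex $W_\tau\subseteq X_\tau$ of old simplices that contains all old faces of new simplices of $X_\tau$. Let $S_j$ be $N$ plus the total, in all dimensions at least $j$, of $|W_\tau|$ and of the number of new simplices in $X_\tau$. We prove by downward induction on $j$ that the total number of components of the $W_\tau$ is $O(N)$, and that
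\begin{equation}\label{eq:recurrence}
 S_\Delta=O(N),\qquad S_j=O\big(Nk+S_{j+1}\log^{O(1)}k\big)\quad\text{for }j<\Delta.
\end{equation}
This gives $S_{\Delta-1}=O(Nk)$ and $S_0=O(Nk\log^{O(1)}k)$. The proposition follows, since every simplex of $\hK_m$ is a seed simplex or is new in some $X_\tau$.

For $j=\Delta$, let $W_\tau$ consist of the at most two old ends of new edges. Now let $\dim\tau=j<\Delta$. Let $V_\tau$ be the union of the $W_\sigma$ for involved $\sigma\supsetneq\tau$ and of the old faces of new seed simplices in $X_\tau$. It consists of old foreign simplices, and it contains all old faces of new foreign simplices. Each $\sigma$ has $O(1)$ faces. So in total the $V_\tau$ have $O(N)$ components and $O(S_{j+1})$ simplices, and there are $O(S_{j+1})$ new foreign simplices.

\emph{New simplices.} Let $Q_\tau$ be the union of the carriers $h(s)$ for $s\in V_\tau$. By~\eqref{eq:carrier}, it has $O(|V_\tau|\log^{O(1)}k)$ simplices. It has no more components than $V_\tau$, because carriers are connected and contain the carriers of faces. Each node of a new carrier is the root, or is at or above a node of $Q_\tau$. Hence all new jumps lie along routes of nodes of $Q_\tau$. By Lemma~\ref{lem:missing}, their total number satisfies the bound~\eqref{eq:recurrence}. Over its lifetime, a jump accounts for $O(1)$ simplices of the base. A new foreign simplex accounts for $O(\log^{O(1)}k)$ apex simplices. Together with the core, this bounds all new simplices.

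\emph{The complex $W_\tau$.} Let $B^*\subseteq B_\tau$ consist of the new carriers and the new simplices of $B_\tau$, with their faces. Let $W_\tau$ be the union of
\begin{enumerate}[label=(\roman*)]
\item $V_\tau$ and the apex simplices~\eqref{eq:apex} with $s\in V_\tau$, with their faces, and
\item the old simplices of $B^*$.
\end{enumerate}
An old face of a new apex simplex is foreign, or lies in a new carrier, or is an apex simplex for an old face of a new foreign simplex. So $W_\tau$ contains all required faces. Its total size satisfies~\eqref{eq:recurrence} by the preceding paragraph and~\eqref{eq:carrier}.

Part (i) has no more components than $V_\tau$. For part (ii), let $\gamma$ be the number of new core simplices of $B_\tau$. We claim that each component of $B^*$ contains the root or a new core simplex. New carriers are connected and contain the root. A new jump lies in a new carrier or is a half of a longer new jump, so triangles of $B^*$ connect it to a new carrier. The simplices added when a jump $(x,y)$ acquires its exit $e$ contain the new core edge $\{y,e\}$. This proves the claim, so $B^*$ has at most $1+\gamma$ components.

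Delete the new jumps from the $1$-skeleton of $B^*$, longest first. This does not change connectivity, because their halves lie in $B^*$. Deleting the new core edges creates at most $\gamma$ further components and leaves all new nodes isolated. So part (ii) has at most $1+2\gamma$ components. The total of these numbers is $O(N)$.
\end{proof}

\subsection{Algorithm}\label{ssec:algorithm}

The construction uses no information about future maps, nor the values of $n$ and $\omega$. After each map we output the added simplices by increasing dimension. The following statement completes the proof of Theorem~\ref{thm:conversion}.

\begin{proposition}
The construction takes $O(n\log n_0)$ elementary and dictionary operations and $O(\omega k\log^ck)$ space.
\end{proposition}

\begin{proof}
We maintain $\K$ as in~\cite[Sec.~3.4]{ks}. For fixed $\Delta$, that algorithm uses $O(n\log n_0)$ operations and $O(\omega)$ space. At each contraction it visits all simplices containing the vertex that it removes. By looking up their images we find $\LL$ and $\LL'$, and we move the records attached to renamed simplices. The record of $\tau$ points to the root of $B_\tau$, or to a vertex of $X_\tau$ if $\dim\tau=\Delta$.

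A node stores its children, the nodes linked to it, and a list of its jumps that have no exit yet. Jumps are kept in a dictionary, with their midpoints and exits. Only $O(\log n_0)$ ranks occur, since $\omega\le(n_0+1)^{\Delta+1}$, and we generate this part of $\rtree$ in preorder when needed. In a merge, we go through the $O(\log n_0)$ nodes $y$ that come to lie above a former root. For each, we descend from that root as far as rank $\pi(\rk y)$ to find the nodes to which $y$ becomes linked. This yields the new core simplices and exits. So a merge costs $O(\log n_0)$, plus $O(1)$ per new simplex.

During a repair, each involved simplex passes the list of its new simplices to its faces. A simplex of $\hK$ stores its $O(1)$ apexes and carriers. We recognize the one belonging to $\tau$ by following pointers from the carrier to the root. A hull, including its missing jumps, is computed with $k^{O(1)}$ operations by walking along routes. By Proposition~\ref{prop:size}, all repairs together cost $nk^{O(1)}=O(n\log n_0)$.

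After a reset we discard all data on inactive vertices. The proof of Proposition~\ref{prop:size} applies to a single phase, with $N=O(\omega)$ by Lemma~\ref{lem:N}. This gives the space bound.
\end{proof}

\section{Tightness and lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a tower of graphs with at most $n$ inclusions such that every equivalent filtration has $\Omega(n\,\alpha(n))$ triangles.
\end{theorem}

We describe the tower in Section~\ref{ssec:hard} and prove the bound in Section~\ref{ssec:triangles}. Section~\ref{ssec:dimension} treats growing dimension. All homology and cohomology in this section has coefficients in $\Z_2$.

\subsection{A hard tower}\label{ssec:hard}

Let $I=\{0,\dots,2^H-1\}$. We first include a vertex $o$ and, for each $a\in I$, a cycle $x_a$ of length $14$ through $o$. These cycles are otherwise disjoint. Let $i_0$ be the index at which they are complete. For each $a\in I$ we then include a \emph{whisker}, a path of length $2$ from $o$ through two new vertices. Two kinds of operations follow.

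\paragraph{Stages.}
An \emph{$r$-block} is a set of all $a\in I$ with the same value of $\lfloor a/2^r\rfloor$. The $r$-th \emph{stage} contracts ends of whiskers in pairs, so that afterwards two whiskers have the same end if and only if they lie in the same $r$-block. No edges are identified. After $r$ stages, the first homology of the union of the whiskers is the space $U_r\subseteq\Z_2^I$ of vectors that sum to zero on each $r$-block. It has codimension $2^{H-r}$.

\paragraph{Queries.}
To \emph{query} $a$ after $r$ stages, let $b$ be the smallest element of its $r$-block. Let $w_a$ be the closed walk of length $4$ that leaves $o$ along whisker $a$ and returns along whisker $b$. Include a new cycle $y_a$ of length $3$ through $o$. The closed walk $y_aw_ay_a^{-1}w_a^{-1}$ has length $14$. Wrap $x_a$ along it by contracting each of the $13$ vertices of $x_a$ other than $o$ with the corresponding vertex of the walk.

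\paragraph{The schedule.}
The procedure $\mathrm{Run}(j,S)$ takes a residue class $S\subseteq I$ modulo a power of two. Let $r$ be the number of stages performed before the call.
\begin{itemize}
\item If $j=0$, query all elements of $S$.
\item If $j>0$, perform two stages. Then call $\mathrm{Run}(j-1,S')$ for each residue class $S'\subseteq S$ modulo $2^r$, one after the other.
\end{itemize}
The tower performs one stage and calls $\mathrm{Run}(J,I)$. In each call, the modulus of $S$ is at most $2^r$. So the sets at each depth of the recursion partition $I$, and every element is queried once. The tower has $36\cdot2^H+1$ inclusions.

The schedule is valid if it uses at most $H$ stages. We claim that a call $\mathrm{Run}(j,S)$ that starts after $r\ge1$ stages ends after at most $A_{2j+2}(r)$ stages. This is clear for $j=0$. For $j>0$ there are at most $2^r$ subcalls, and $A_2(r)\ge\max\{2^r,r+2\}$. So by induction the number is at most
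\[
 A_{2j}^{(2^r)}(r+2)\le A_{2j+1}(A_2(r))\le A_{2j+1}^{(2)}(r)\le A_{2j+2}(r).
\]
Choose $H$ maximal with $36\cdot2^H+1\le n$, and $J$ maximal with $A_{2J+2}(1)\le H$. Then the schedule is valid. For large $n$ we have $n\le A_2(H)\le A_{2J+4}(A_{2J+4}(1))=A_{2J+5}(1)$. Hence
\begin{equation}\label{eq:J}
 2^H=\Omega(n)\qquad\text{and}\qquad J\ge(\alpha(n)-5)/2.
\end{equation}

\subsection{Counting triangles}\label{ssec:triangles}

Let $(\hK_i)$ be an equivalent filtration, with strictly commuting maps $f_i$. For $i\ge i_0$, let $F_i$ be $\hK_i$ with a cone attached over $\hK_{i_0}$. By the gluing lemma, $F_i$ is homotopy equivalent to the mapping cone of $\K_{i_0}\to\K_i$, compatibly with increasing $i$. In this mapping cone, a disk is attached along the image of each $x_a$. At an index $i$ between two operations, after $r$ stages, this has two consequences.
\begin{itemize}
\item $H_1(F_i)$ is the direct sum of $U_r$ and a space with one basis element $y_a$ for each $a$ queried so far. The maps between these groups are the evident inclusions.
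\item If $a$ has been queried, its disk is attached along a commutator. So there is a map from the torus to $F_i$ that sends the two standard circles to the classes $y_a$ and $w_a$. On this torus, the cup product of $\zeta,\eta\in H^1(F_i)$ has the value
\begin{equation}\label{eq:cup}
 \zeta(w_a)\eta(y_a)+\zeta(y_a)\eta(w_a).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:transfer}
Consider a subcall $\mathrm{Run}(j,S)$ that starts at index $t$ and ends at index $u$, and let its parent call start at index $s$. Let $E$ be the set of edges of $\hK_t\setminus\hK_s$ that lie in a triangle of $\hK_u\setminus\hK_t$. Then $|E|\ge|S|/2$.
\end{lemma}

\begin{proof}
Let $r$ and $r'\ge r+2$ be the numbers of stages performed at the indices $s$ and $t$. The set $S$ is a residue class modulo $2^r$. It meets each $r$-block once, so its unit vectors form a basis of $\Z_2^I/U_r$. Let $W\subseteq\Z_2^I$ be spanned by the classes $w_a$ with $a\in S$, and let $Y$ be the image of $W\cap U_{r'}$ in $U_{r'}/U_r$.

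Each $w_a$ is the sum of the unit vector of $a$ and the unit vector of a multiple of $2^{r'}$. So the image of $W$ modulo $U_r$ has dimension at least $|S|-2^{H-r'}$. Intersecting $W$ with $U_{r'}$ loses at most another $2^{H-r'}$ dimensions. Since $2^{H-r'}\le|S|/4$, we get $\dim Y\ge|S|/2$.

Let $Z$ be the space of $1$-cocycles on $F_t$ that vanish on $F_s$. Evaluation defines a linear map from $Z$ to the dual of $Y$, and this map is surjective. Indeed, a linear form on $Y$ extends to $U_{r'}/U_r$, and then to $H_1(F_t)$ with value zero on all $y_a$. The resulting cohomology class restricts to zero on $F_s$, so it has a representative in $Z$. It therefore suffices to show that every $\zeta\in Z$ that vanishes on $E$ also vanishes on $Y$, for this gives $\dim Y\le|E|$.

Extend such a $\zeta$ by zero to $F_u$. It vanishes on all three edges of every triangle of $F_u\setminus F_t$, so it is still a cocycle. Fix $a\in S$. Consider the class in $H^1(F_u)$ with value $1$ on $y_a$ and value $0$ on the other $y_b$ and on all cycles of whiskers. It restricts to zero on $F_t$, because $a$ is queried after index $t$. So it has a representative $\eta$ that vanishes on $F_t$. On every triangle of $F_u$, one of $\zeta$ and $\eta$ vanishes identically. Their cup product is therefore the zero cochain, and~\eqref{eq:cup} gives $\zeta(w_a)=0$. Hence $\zeta$ vanishes on $W$, and so on $Y$.
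\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each subcall and each edge of its set $E$, choose a triangle of $\hK_u\setminus\hK_t$ that contains the edge. No pair of an edge and a triangle is chosen twice. Indeed, the calls during which a given triangle appears form a chain in the recursion tree, and the intervals $(s,t]$ of the subcalls in this chain are disjoint. By Lemma~\ref{lem:transfer}, each of the $J$ depths of subcalls contributes at least $2^{H-1}$ pairs. So there are at least $J\,2^{H-1}/3$ triangles, which is $\Omega(n\,\alpha(n))$ by~\eqref{eq:J}.
\end{proof}

\subsection{Growing dimension}\label{ssec:dimension}

Some restriction on the dimension is needed in Theorem~\ref{thm:conversion}. By the next example, no bound of the form $o(n\log n)$ holds uniformly in $\Delta$.

\begin{proposition}
For every $\Delta\ge1$ there is a tower of dimension $\Delta$ with $n=2^{\Delta+3}-4$ inclusions such that every equivalent filtration has size at least $\Delta n/4$.
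\end{proposition}

\begin{proof}
Include two disjoint copies of the boundary of a $(\Delta+1)$-simplex, and then contract corresponding vertices. Just before the contractions, an equivalent filtration has two components. They contain $\Delta$-cycles $z_0$ and $z_1$ that represent the two spheres. In $\hK_m$ we have $z_0+z_1=\partial\Gamma$ for some chain $\Gamma$, while $z_0$ is not a boundary.

Call two simplices of $\Gamma$ adjacent if they share a facet. Some sequence of adjacent simplices leads from one with a facet in $z_0$ to one with a facet in $z_1$. Otherwise, the adjacency components that have a facet in $z_0$ would sum to a chain with boundary $z_0$. The sequence covers at least $2\Delta+2$ vertices. It starts with $\Delta+2$ of them and gains at most one per step. Each gained vertex lies in $2^{\Delta+1}$ faces not seen before. Thus $|\hK_m|\ge\Delta2^{\Delta+1}\ge\Delta n/4$.
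\end{proof}

\section{Preserving only the barcode}\label{sec:barcode}

Kerber and Schreiber realize any barcode with $b$ bars by a filtration of size at most $2^{\Delta+2}b$, and they leave open how large $b$ can be for a tower~\cite[Sec.~3.5]{ks}. The linear bound on $b$ below is the one implicit in~\cite{drs}. We combine it with a cheaper realization.

\begin{theorem}\label{thm:barcode}
Over any field, a tower of dimension $\Delta$ with $n$ inclusions has at most $n$ bars, and some filtration of size at most $2(\Delta+1)n+1$ has the same barcode.
\end{theorem}

\begin{proof}
Let $n_p$ be the number of included $p$-simplices. Over the field $\mathbb{F}$, the $p$-chains of the tower form a graded $\mathbb{F}[t]$-module with $n_p$ generators. Since $\mathbb{F}[t]$ is a principal ideal domain, every subquotient is generated by $n_p$ elements. So there are at most $n_p$ bars in degree $p$.

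Next we construct a complex $\Gamma$ with exactly $n_p$ simplices in each dimension $p$. We follow the tower and keep $\K_i$ as an induced subcomplex of $\Gamma$. An inclusion adds the same simplex to $\Gamma$. When $v$ is contracted to $u$, we apply the shifting operation of Erd\H{o}s, Ko and Rado~\cite{ekr}. That is, for each possibly empty set $\rho$ avoiding $u$ and $v$, we replace $\rho\cup\{v\}$ by $\rho\cup\{u\}$ if the former lies in $\Gamma$ and the latter does not. This preserves the number of simplices in each dimension. The simplices avoiding $v$ now form the image of the old $\Gamma$ under the contraction, so $\K_{i+1}$ is an induced subcomplex. A simplex $\rho\cup\{v\}$ remains exactly if both it and $\rho\cup\{u\}$ were present, and simplices containing both $u$ and $v$ are unchanged. Hence the result is closed under faces.

Take a vertex $o$ and disjoint copies $\Gamma_0,\dots,\Gamma_\Delta$ of the final $\Gamma$. At index $1$, insert the cone with apex $o$ over the $(p-1)$-skeleton of $\Gamma_p$, for all $p$. This contractible complex accounts for the bar of degree $0$ that lasts from index $1$ to the end. Assign to every other bar of degree $p$ its own $p$-simplex $\sigma$ of $\Gamma_p$. Insert $\sigma$ when the bar is born, and $\sigma\cup\{o\}$ when it dies. After collapsing the initial cone to a point, each complex is a wedge with one sphere for each living assigned bar and one ball for each dead one. So the barcode is as required. Each $\Gamma_p$ contributes at most $2n$ simplices.
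\end{proof}

\section{Conclusion}

For fixed dimension, we have determined the cost of replacing a tower by an equivalent filtration up to a factor polynomial in $\log\alpha(n)$, and up to a constant factor for graphs. We have not been able to remove this remaining factor for $\Delta\ge2$. It comes from Lemmas~\ref{lem:hull} and~\ref{lem:missing}.

Our constants grow quickly with $\Delta$, and our algorithm needs slightly more than the $O(\omega)$ space of~\cite{ks}. The improvement is asymptotic, and we make no claim about practical performance. The optimal joint dependence on $n$ and $\Delta$ remains open. It is also open whether a filtration of linear size with the correct barcode can be found in nearly linear time for fixed $\Delta$. By Theorem~\ref{thm:lower}, such a conversion would have to give up the homotopy type.

\end{document}
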